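\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathbf e}
\newcommand{\y}{\mathbf y}
\DeclareMathOperator{\ord}{ord}
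\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\title{Uniform mixing on mixed graphs:\\spectral classes, recognition and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a time-independent characterization of uniform mixing on arbitrary unweighted mixed graphs, and we prove that uniform mixing can be recognized in polynomial time. Apart from exceptional spectra, which lie in a space $\mathbb Q+\mathbb Q\sqrt{\Delta_1}+\mathbb Q\sqrt{\Delta_2}$, mixing has a single mechanism: for some squarefree integer $\Delta$, the number $e^{\mathrm it\sqrt\Delta}$ is algebraic and the classes of eigenvalues modulo $\sqrt\Delta$ contribute to disjoint sets of entries of the transition matrix. For regular undirected graphs this always holds with $\Delta=1$. We also prove that only finitely many mixed graphs of a given maximum degree have uniform mixing, even from one vertex. More generally, only finitely many connected undirected graphs of a given maximum degree have a vertex whose transition probabilities are all algebraic at some nonzero time. This contains Godsil's finiteness theorem for perfect state transfer. The proof compares Galois conjugate points at infinity on a hypersurface. That hypersurface is supplied by Schanuel's conjecture, a formally verified proof of which was released in December 2026.
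\end{abstract}

\noindent\textbf{Keywords.} Uniform mixing; mixed graph; perfect state transfer; eigenvalue support; tropical variety.
\par\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 05C50, 81P45, 11J81, 14T90.

\section{Introduction}
Graphs in this paper are finite and have no loops, multiple edges or weights. A mixed graph may contain both arcs and undirected edges. Degrees, distances and connectivity are measured after forgetting the directions.

Let $X$ be a mixed graph on $n$ vertices with Hermitian adjacency matrix $H=\sum_\theta\theta E_\theta$, where the $E_\theta$ are the spectral projections, and let $U(t)=e^{-\ii tH}$. A walk started at $a$ is found at $b$ with probability $|U(t)_{b,a}|^2$. Two extreme distributions have received most of the attention. If the distribution is concentrated on one vertex $b\ne a$, there is \emph{perfect state transfer} (PST). If it is uniform, there is \emph{local uniform mixing} at $a$. A matrix of order $n$ is \emph{flat} if all its entries have modulus $n^{-1/2}$, and $X$ has \emph{uniform mixing} at time $t$ if $U(t)$ is flat.

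The first extreme is well understood. Godsil~\cite{GWhen} proved that PST forces the relevant eigenvalues to be integers or quadratic integers, and deduced that it occurs in only finitely many connected undirected graphs of a given maximum degree. Godsil and Lato~\cite{GL} treated oriented graphs, and Song~\cite{Song} used a quadratic field restriction to classify the normalized transfer times on mixed graphs. All these results start from the fact that PST makes the source periodic.

Uniform mixing does not imply periodicity, as examples of Cao and Ku~\cite{CK} show, and it has been settled one family at a time. Moore and Russell~\cite{MR} found it on hypercubes, and Ahmadi, Belk, Tamon and Wendler~\cite{ABTW} treated complete graphs. Godsil, Mullin and Roy~\cite{GMR} dealt with strongly regular graphs and with cycles of even or prime order; Aw, Cao and Ku~\cite{ACK} added cycles of prime-power order. Using Schanuel's conjecture, Ye~\cite{Ye} and Balani~\cite{Balani} settled all cycles, and Cao and Luo~\cite{CLcirc} all circulants. Coutinho and Guo~\cite[Open Problem~3.3]{CG} asked for a criterion valid for every graph, and pointed out its relation to decidability.

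\begin{question}\label{prob:main}
Which conditions on the eigenvalues and eigenspaces of a graph, not involving the time, are necessary and sufficient for uniform mixing? Can they be tested by an algorithm?
\end{question}

Let $\Phi$ be the set of eigenvalues and let $\Delta$ be a positive squarefree integer. A \emph{$\Delta$-class} is a nonempty intersection of $\Phi$ with a coset of $\Z\sqrt\Delta$. For a $\Delta$-class $C$ with least element $\theta_C$, define the matrix polynomial
\[
 \xi_C(\lambda)=\sum_{\theta\in C}\lambda^{(\theta-\theta_C)/\sqrt\Delta}E_\theta .
\]
A number $\lambda$ of modulus one is \emph{$\Delta$-admissible} if the matrices $\xi_C(\lambda)$ have pairwise disjoint supports and their sum is flat. This is a system of polynomial equations in one unknown. We call a set $\Phi\subset\R$ \emph{exceptional} if there are distinct positive squarefree integers $\Delta_1,\Delta_2$ such that
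\begin{equation}\label{eq:exceptional}
 \Phi\subset\Q+\Q\sqrt{\Delta_1}+\Q\sqrt{\Delta_2}
\end{equation}
and the difference set $\Phi-\Phi$ contains a nonzero integer multiple of each of $\sqrt{\Delta_1}$ and $\sqrt{\Delta_2}$.

\begin{theorem}\label{thm:main}
For a connected mixed graph $X$ with at least two vertices, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $X$ has uniform mixing.
\item The flat matrices form a subset of codimension one in the torus $\overline{\{U(t):t\in\R\}}$.
\end{enumerate}
Suppose in addition that the spectrum is not exceptional, or that $X$ is undirected and regular. Then they are also equivalent to the following condition.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,start=3]
\item A $\Delta$-admissible number exists for some positive squarefree integer $\Delta$.
\end{enumerate}
In that case $\Delta$ can be chosen so that the mixing times are exactly the $t$ for which $e^{-\ii t\sqrt\Delta}$ is $\Delta$-admissible, and the $\Delta$-admissible numbers are algebraic and finite in number. For a regular undirected graph one can take $\Delta=1$.
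\end{theorem}

Thus $e^{\ii t}$ is algebraic at every mixing time of a regular undirected graph. Mullin's root-of-unity conjecture~\cite[Conjecture~9.1.2]{Mullin}, in its form for regular graphs~\cite{CLroot}, is thereby reduced to a question about algebraic numbers. For an exceptional spectrum we obtain only criterion~(ii), but the torus then has dimension at most three. This is enough to answer the second part of Question~\ref{prob:main} for all graphs.

\begin{theorem}\label{thm:algorithm}
There is a deterministic polynomial-time algorithm that decides whether a mixed graph has uniform mixing. The same holds for local uniform mixing at a given vertex.
\end{theorem}

The classification applies to every distribution with algebraic values, not only to the uniform one; see Theorem~\ref{thm:general}. It therefore gives a finiteness theorem that covers PST and uniform mixing together.

\begin{theorem}\label{thm:finite}
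Let $k\geq2$, let $a$ be a vertex of a connected mixed graph $X$ with $n\geq2$ vertices and maximum degree at most $k$, and let $t\ne0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $|U(t)_{b,a}|^2$ is algebraic for every $b$, then the eigenvalues $\theta$ with $E_\theta\e_a\ne0$ generate a number field of degree at most $6k$. For fixed $k$, only finitely many connected undirected graphs have such a vertex and time.
\item If there is local uniform mixing at $a$ at time $t$, then $n\leq k^{(4k+1)^3}$. If $X$ is also undirected and regular, then $n\leq2k^{10k}$.
\end{enumerate}
\end{theorem}

The hypercube shows that no bound in~(ii) can be smaller than $2^k$.

These three theorems use Schanuel's conjecture, exactly once, in the proof of Lemma~\ref{lem:factor}. A proof of that conjecture was released by OpenAI~\cite{OAI} together with a Lean formalization, and Sutherland~\cite{Suth} reports that the formal proof has passed independent machine checks. We quote it as Lemma~\ref{lem:schanuel}. Since it is a recent preprint, a reader may prefer to regard the theorems as conditional on that lemma. Section~\ref{sec:unconditional} gives versions that do not use it, for mixing that recurs with bounded gaps.

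The argument runs as follows. The prescribed probabilities give Laurent polynomial equations in the phases $e^{-\ii t\theta}$, and Schanuel's conjecture forces these equations to have a common factor. We then evaluate the orthogonality of the eigenspaces at two Puiseux series points, one on the hypersurface defined by this factor and the other its Galois conjugate. This shows that every edge of the Newton polytope of the factor is parallel to the square root of an integer. Finally, connectivity of tropical varieties shows that the polytope is a segment unless the spectrum is exceptional. The disjoint supports follow.

The passage to a common factor is not new. It was used for cycles and circulants in~\cite{Ye,Balani,CLcirc}, and arguments of this kind occur in work on common zeros of exponential polynomials~\cite{Shkop,DMT}. In the papers on cycles and circulants the factor is excluded by means of the cyclic structure. For general graphs the factor can exist, and our task is to determine its shape. Studying the flatness equations at infinity goes back to Haagerup~\cite{Haagerup}, and Adrovic and Verschelde~\cite{AV} applied tropical methods to the circulant case of those equations. The use of the mean of the conjugates in Proposition~\ref{prop:regular} has a counterpart for circulants in~\cite[Lemma~2.3]{CLcirc}.

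Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prelim}--\ref{sec:proof}, and Theorems~\ref{thm:algorithm} and~\ref{thm:finite} in Section~\ref{sec:consequences}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:discussion} lists what remains open.

\section{Phase tori and mixing times}\label{sec:prelim}
In the Hermitian adjacency matrix~\cite{GM}, the entry $H_{a,b}$ is $1$ for an undirected edge, $\ii$ for an arc from $a$ to $b$, $-\ii$ for an arc from $b$ to $a$, and zero otherwise. If the maximum degree is at most $k$, all eigenvalues lie in $[-k,k]$.

It is convenient to work more generally. Let $H$ be any Hermitian matrix of order $N$ with entries in $\Z[\ii]$, let $\psi\in\Q(\ii)^N$, and let $q_1,\ldots,q_N$ be nonnegative real algebraic numbers. Put
\[
 \y_\theta=E_\theta\psi,\qquad
 \Phi=\{\theta:\y_\theta\ne0\},\qquad
 p_\theta=\|\y_\theta\|^2,\qquad
 B=\{b:q_b>0\},
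\]
and
\[
 \M=\{t\in\R:|(U(t)\psi)_b|^2=q_b\text{ for all }b\}.
\]
Throughout, we make the following assumption.
\begin{equation}\label{eq:standing}
 \text{At least one of the functions }t\mapsto|(U(t)\psi)_b|\text{ is nonconstant.}
\end{equation}
In particular, $|\Phi|\geq2$ and $\M\ne\R$.

A connected mixed graph on $n\geq2$ vertices gives two instances. In the \emph{local case}, $\psi$ is a standard basis vector $\e_a$, and $\Phi$ is the \emph{eigenvalue support} $\Phi_a$. In the \emph{global case}, $H$ acts by left multiplication on matrices of order $n$ and $\psi=I$. Then $\y_\theta=E_\theta$, the set $\Phi$ is the whole spectrum, and the choice $q_b=1/n$ makes $\M$ the set of mixing times. Since $\e_a$ is not an eigenvector, $|U(t)_{a,a}|$ is nonconstant. Thus~\eqref{eq:standing} holds in both cases.

Write $\Qb\subset\CC$ for the field of algebraic numbers and $\G=\Gal(\Qb/\Q(\ii))$. The next lemma is standard; compare~\cite[Section~3]{Song}.

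\begin{lemma}\label{lem:galois}
The set $\Phi$ consists of algebraic integers and is closed under conjugation over $\Q$. The group $\G$ maps onto $\Gal(\Q(\Phi)/\Q)$, and $\sigma(\y_\theta)=\y_{\sigma\theta}$ for $\sigma\in\G$ and $\theta\in\Phi$.
\end{lemma}
\begin{proof}
Eigenvalues of a matrix over $\Z[\ii]$ are algebraic integers. The minimal polynomial of $H$ on the vector $\psi$ has coefficients in $\Q(\ii)$, and its roots are the real numbers in $\Phi$. Hence its coefficients are rational. Its splitting field $\Q(\Phi)$ is real, so it meets $\Q(\ii)$ in $\Q$. This gives the surjectivity. The last assertion follows by applying $\sigma$ to
\begin{equation}\label{eq:lagrange}
 \y_\theta=\prod_{\eta\in\Phi\setminus\{\theta\}}\frac{H-\eta I}{\theta-\eta}\,\psi .\qedhere
\end{equation}
\end{proof}

Let $\Gamma$ be the additive group generated by $\Phi$, and let $d\geq1$ be its rank. The group algebra $\Qb[\Gamma]$, with monomials $u^\gamma$, is a Laurent polynomial ring in $d$ variables. It has unique factorization, and its units are the nonzero multiples of monomials. For a field $L\supseteq\Qb$, we evaluate its elements at a point $z\in\Hom(\Gamma,L^\times)$ by sending $u^\gamma$ to $z(\gamma)$. Define
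\[
 x_b=\sum_{\theta\in\Phi}(\y_\theta)_b\,u^\theta,\qquad
 x_b^*=\sum_{\theta\in\Phi}\overline{(\y_\theta)_b}\,u^{-\theta},
\]
and
\[
 \mathcal F=\{x_bx_b^*-q_b:b\in B\}\cup\{x_b,\,x_b^*:b\notin B\}.
\]

Let $\TT=\Hom(\Gamma,S^1)$ be the \emph{phase torus}, and put $z_t(\gamma)=e^{-\ii t\gamma}$. By Kronecker's theorem, the points $z_t$ are dense in $\TT$. We have $x_b(z_t)=(U(t)\psi)_b$, and $x_b^*=\overline{x_b}$ on $\TT$. If $\Sigma$ denotes the common zero set of $\mathcal F$ in $\TT$, then
\[
 t\in\M\quad\Longleftrightarrow\quad z_t\in\Sigma .
\]
The set $\Sigma$ is real algebraic and is a proper subset of $\TT$, so $\dim\Sigma\leq d-1$. We use the basic facts about semialgebraic sets from~\cite{BPR}.

Since $\M\ne\R$, the family $\mathcal F$ has a nonzero member. Let $g$ be its greatest common divisor. Every zero $z$ of $g$, over any field containing $\Qb$, satisfies
\begin{equation}\label{eq:onV}
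 x_b(z)x_b^*(z)=q_b\quad(b\in B),\qquad
 x_b(z)=x_b^*(z)=0\quad(b\notin B).
\end{equation}

A subset of $\R$ is \emph{relatively dense} if it meets every interval of some fixed length.

\begin{lemma}\label{lem:recurrence}
The set $\M$ is relatively dense if and only if $\dim\Sigma=d-1$. In that case $g(z_t)=0$ for some $t\ne0$.
\end{lemma}
\begin{proof}
Suppose $\M$ meets every interval of length $\ell$. The compact set $\{zz_t:z\in\Sigma,\ |t|\leq\ell\}$ contains every $z_t$, so it equals $\TT$. If $\dim\Sigma\leq d-2$, this set would be covered by finitely many smooth images of manifolds of dimension at most $d-1$, which is impossible.

Conversely, suppose $\dim\Sigma=d-1$. The polynomials $F/g$, $F\in\mathcal F$, have no common factor, so their complex common zero set has dimension at most $d-2$. As $\TT$ is totally real, this zero set meets $\TT$ in real dimension at most $d-2$. Hence $\Sigma$ contains a smooth manifold $S$ of dimension $d-1$ on which $g$ vanishes.

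If the flow $z\mapsto zz_t$ were everywhere tangent to $S$, then $S$ would contain an arc of an orbit. By analyticity, $\mathcal F$ would vanish on that entire orbit, which is dense. This contradicts $\Sigma\ne\TT$. The flow is therefore transverse to $S$ somewhere, and $\{zz_t:z\in S,\ |t|<1\}$ contains a nonempty open set $O$. Finitely many translates of $O$ by points $z_t$ cover $\TT$, so $\{t:z_t\in O\}$ is relatively dense. The same then holds for $\{t:z_t\in S\}$.
\end{proof}

The following statement is Schanuel's conjecture.

\begin{lemma}[\cite{OAI}]\label{lem:schanuel}
If $\alpha_1,\ldots,\alpha_d\in\CC$ are linearly independent over $\Q$, then $\Q(\alpha_1,\ldots,\alpha_d,e^{\alpha_1},\ldots,e^{\alpha_d})$ has transcendence degree at least $d$.
\end{lemma}

The first conclusion of the next lemma is obtained as in~\cite[Section~4]{Balani}.

\begin{lemma}\label{lem:factor}
If $t\in\M$ and $t\ne0$, then $g(z_t)=0$ and $\dim\Sigma=d-1$.
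\end{lemma}
\begin{proof}
Choose a basis $\gamma_1,\ldots,\gamma_d$ of $\Gamma$. The numbers $-\ii t\gamma_j$ are linearly independent over $\Q$ and algebraic over $\Q(t)$. By Lemma~\ref{lem:schanuel}, the numbers $z_t(\gamma_j)$ generate a field of transcendence degree at least $d-1$. The prime ideal of elements of $\Qb[\Gamma]$ vanishing at $z_t$ thus has height at most one. It contains $\mathcal F$, so it is nonzero and hence principal. Its generator divides $g$, and therefore $g(z_t)=0$.

Some $d-1$ of the real and imaginary parts of the $z_t(\gamma_j)$ are algebraically independent. Project $\Sigma$ onto these coordinates. The image is described by finitely many sign conditions on polynomials with real algebraic coefficients. No nonzero such polynomial vanishes at the image of $z_t$, so the image contains a neighborhood of that point. Hence $\dim\Sigma\geq d-1$.
\end{proof}

\section{Arithmetic restrictions}\label{sec:arithmetic}
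This section uses no transcendence theory. Assume that $g$ is not a unit, and let $P\subset\Gamma\otimes\R$ be its Newton polytope, the convex hull of its exponents. It is the Minkowski sum of the Newton polytopes of the irreducible factors of $g$. An \emph{edge direction} is a primitive element $\delta\in\Gamma$, positive as a real number, that is parallel to an edge of $P$. Our aim is to show that there is only one edge direction unless $\Phi$ is exceptional.

\subsection{Points at infinity}
Let $\F=\bigcup_{m\geq1}\Qb((s^{1/m}))$ be the field of Puiseux series. It is algebraically closed, and the order in $s$ is a valuation $\ord:\F^\times\to\Q$. For a closed subvariety $Y\subset(\F^\times)^m$, let $\trop(Y)$ be the closure in $\R^m$ of the set $\ord(Y)$ of coordinatewise orders. We use the following standard results.

\begin{lemma}[{\cite[Theorems~3.1.3, 3.2.3 and~3.3.5]{MS}}]\label{lem:tropical}
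Let $Y$ be irreducible of dimension $r$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every rational point of $\trop(Y)$ belongs to $\ord(Y)$.
\item The set $\trop(Y)$ is the support of a finite rational polyhedral complex whose maximal cells have dimension $r$. Any two maximal cells are joined by a chain of maximal cells in which consecutive members share a face of dimension $r-1$.
\item If $Y$ is defined by one Laurent polynomial $f$ over $\Qb$, then $\trop(Y)$ consists of the linear functionals that attain their minimum on the Newton polytope of $f$ at more than one point.
\end{enumerate}
\end{lemma}

Let $V$ be the zero set of $g$ in $\Hom(\Gamma,\F^\times)$. For any $z\in\Hom(\Gamma,\F^\times)$ with $x_b(z)\ne0$ for all $b\in B$, put
\[
 \varphi_z(\gamma)=\ord z(\gamma)\quad(\gamma\in\Gamma),\qquad
 w_z(b)=\ord x_b(z)\quad(b\in B).
\]
By~\eqref{eq:onV}, this applies to every $z\in V$. Lemma~\ref{lem:tropical}, applied to the factors of $g$, shows that for $\varphi\in\Hom(\Gamma,\Q)$,
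\begin{equation}\label{eq:kapranov}
 \varphi=\varphi_z\text{ for some }z\in V
 \quad\Longleftrightarrow\quad
 \varphi\text{ has more than one minimum point on }P .
\end{equation}

The functional $\varphi_z$ records orders in the eigenvector basis, and $w_z$ records orders in the coordinate basis. They are linked by orthogonality. For $z\in V$ and any $z'\in\Hom(\Gamma,\F^\times)$, equation~\eqref{eq:onV} and the orthogonality of the $\y_\theta$ give
\begin{equation}\label{eq:kernel}
 \sum_{b\in B}q_b\frac{x_b(z')}{x_b(z)}
 =\sum_b x_b^*(z)x_b(z')
 =\sum_{\theta\in\Phi}p_\theta\frac{z'(\theta)}{z(\theta)} .
\end{equation}

We will move points by two kinds of field automorphisms. For $\kappa\in\Q_{>0}$, let $\tau_\kappa$ be the automorphism of $\F$ that replaces each $s^r$ by $\kappa^rs^r$. It preserves orders, and $x_b(\tau_\kappa z)=\tau_\kappa(x_b(z))$. An element $\sigma\in\G$ acts on $\F$ through the coefficients, and we define
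\[
 z^\sigma(\gamma)=\sigma\bigl(z(\sigma^{-1}\gamma)\bigr).
\]
Lemma~\ref{lem:galois} gives $x_b(z^\sigma)=\sigma(x_b(z))$. Consequently
\begin{equation}\label{eq:twist}
 \varphi_{z^\sigma}=\varphi_z\circ\sigma^{-1},\qquad w_{z^\sigma}=w_z .
\end{equation}
So conjugation permutes the spectral orders while fixing every coordinate order. The point $z^\sigma$ need not lie on $V$, but~\eqref{eq:kernel} does not require this of $z'$.

\begin{lemma}\label{lem:values}
For every $z\in V$, the sets $\{w_z(b):b\in B\}$ and $\varphi_z(\Phi)$ are equal.
\end{lemma}
\begin{proof}
For $h\in\F^\times$, the series $\tau_\kappa(h)/h$ has constant term $\kappa^{\ord h}$. Taking $z'=\tau_\kappa z$ in~\eqref{eq:kernel} and comparing constant terms, we obtain
\[
 \sum_{b\in B}q_b\kappa^{w_z(b)}=\sum_{\theta\in\Phi}p_\theta\kappa^{\varphi_z(\theta)}
 \qquad(\kappa\in\Q_{>0}).
\]
Distinct powers of $\kappa$ are linearly independent functions, and all the coefficients are positive. Hence the same exponents occur on both sides.
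\end{proof}

\begin{lemma}\label{lem:compare}
Let $z_1,z_2\in V$ and $\sigma\in\G$. Suppose that no nonzero element of $\Phi-\Phi$ is annihilated by both $\varphi_{z_1}$ and $\varphi_{z_2}\circ\sigma^{-1}$. Then
\begin{equation}\label{eq:compare}
 \min_{\theta\in\Phi}\bigl(\varphi_{z_2}(\sigma^{-1}\theta)-\varphi_{z_1}(\theta)\bigr)
 \geq\min_{b\in B}\bigl(w_{z_2}(b)-w_{z_1}(b)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_{z_1}$ and $\varphi'=\varphi_{z_2}\circ\sigma^{-1}$. Let $\mu$ be the minimum of $\varphi'-\varphi$ on $\Phi$, and let $\Phi_0$ be the set where it is attained. Apply~\eqref{eq:kernel} with $z=z_1$ and $z'=\tau_\kappa z_2^\sigma$. The coefficient of $s^\mu$ in the last sum is
\[
 \sum_{\theta\in\Phi_0}c_\theta\kappa^{\varphi'(\theta)},
\]
where the $c_\theta$ are nonzero and independent of $\kappa$. Two elements of $\Phi_0$ with the same value of $\varphi'$ also have the same value of $\varphi$, so they coincide by hypothesis. The exponents are therefore distinct, and we can choose $\kappa$ for which the coefficient is nonzero. The last sum in~\eqref{eq:kernel} then has order $\mu$. By~\eqref{eq:twist}, the $b$th term of the first sum has order $w_{z_2}(b)-w_{z_1}(b)$, and the inequality follows.
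\end{proof}

We combine this inequality with a simple observation. For $\varphi\in\Hom(\Gamma,\R)$ and $\sigma\in\G$,
\begin{equation}\label{eq:sum}
 \varphi\circ\sigma^{-1}\geq\varphi\text{ on }\Phi
 \quad\Longrightarrow\quad
 \varphi\circ\sigma^{-1}=\varphi\text{ on }\Gamma .
\end{equation}
Indeed, the two functionals have the same sum over $\Phi$, and $\Phi$ generates $\Gamma$.

\subsection{Edge directions}
For an edge direction $\delta$, let $\delta^\perp\subset\Hom(\Gamma,\R)$ be its annihilator. Call $\varphi\in\delta^\perp$ \emph{$\delta$-generic} if it is nonzero on every element of the finite set $(\Phi-\Phi)\cup\G\delta$ that lies outside $\Q\delta$. This excludes finitely many proper subspaces of $\delta^\perp$.

\begin{proposition}\label{prop:edge}
Every edge direction $\delta$ is an integer multiple of $\sqrt\Delta$ for a positive squarefree integer $\Delta$. Moreover, $\Phi-\Phi$ contains a nonzero integer multiple of $\delta$.
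\end{proposition}
\begin{proof}
The functionals whose minimum set on $P$ is a given edge parallel to $\delta$ form a nonempty open subset of $\delta^\perp$. Choose a rational $\delta$-generic functional $\varphi$ in this subset. By~\eqref{eq:kapranov}, $\varphi=\varphi_z$ for some $z\in V$.

Suppose $\sigma\delta\notin\Q\delta$ for some $\sigma\in\G$. An element of $\Phi-\Phi$ annihilated by $\varphi$ and $\varphi\circ\sigma^{-1}$ lies in $\Q\delta\cap\Q\sigma\delta=\{0\}$. Apply Lemma~\ref{lem:compare} with $z_1=z_2=z$. The right side of~\eqref{eq:compare} is zero, so~\eqref{eq:sum} gives $\varphi\circ\sigma^{-1}=\varphi$. Then $\varphi(\sigma\delta)=\varphi(\delta)=0$, contrary to genericity.

Thus $\sigma\delta$ is a primitive element of $\Gamma$ parallel to $\delta$, and $\sigma\delta=\pm\delta$ for every $\sigma\in\G$. The number $\delta^2$ is a real algebraic integer in $\Q(\ii)$, so it is a positive integer.

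If $\Phi-\Phi$ contained no nonzero multiple of $\delta$, then $\varphi$ would be injective on $\Phi$. For a nonzero polynomial $x_b$, the order of $x_b(z)$ would be the least value of $\varphi$ on the exponents of $x_b$. The order of $x_b^*(z)$ would be the negative of the greatest value. By~\eqref{eq:onV}, each $x_b$ would then have at most one term, contradicting~\eqref{eq:standing}.
\end{proof}

\begin{proposition}\label{prop:two}
If there is more than one edge direction, then $\Phi$ is exceptional.
\end{proposition}
\begin{proof}
Say that a pair $(\varphi,w)\in\Hom(\Gamma,\R)\times\R^B$ has \emph{type $\delta$} if it is a limit of pairs $(\varphi_z,w_z)$ with $z\in V$ and $\varphi_z$ $\delta$-generic.

Suppose first that $(\varphi,w)$ has two different types $\delta_1,\delta_2$, and let $\sigma\in\G$. Take approximating points $z_1$ and $z_2$ for the two types. Since $\sigma\delta_2=\pm\delta_2$, an element of $\Phi-\Phi$ annihilated by $\varphi_{z_1}$ and $\varphi_{z_2}\circ\sigma^{-1}$ lies in $\Q\delta_1\cap\Q\delta_2=\{0\}$. Lemma~\ref{lem:compare} applies. In the limit its right side is zero, and~\eqref{eq:sum} gives $\varphi\circ\sigma^{-1}=\varphi$. Thus a pair with two types has a $\G$-invariant first component.

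We next find edge directions $\delta_1\ne\delta_2$ such that the first components of the pairs having both types span $\delta_1^\perp\cap\delta_2^\perp$. Let $f$ be an irreducible factor of $g$; it remains irreducible over $\F$. The functions $x_b$, $b\in B$, do not vanish on $V$, so
\[
 Y_f=\bigl\{\bigl(z,(x_b(z))_{b\in B}\bigr):f(z)=0\bigr\}
\]
is an irreducible closed subvariety of $(\F^\times)^{d+|B|}$ of dimension $d-1$. By Lemma~\ref{lem:values}, $\trop(Y_f)$ is contained in the union of the finitely many subspaces
\[
 \{(\varphi,w):w(b)=\varphi(\theta_b)\text{ for all }b\in B\},
 \qquad(\theta_b)\in\Phi^B .
\]
Each cell is convex, so it lies in one of them. Hence the projection $\pi(\varphi,w)=\varphi$ is injective on each cell.

By Lemma~\ref{lem:tropical}, $\pi(\trop(Y_f))$ is the union of the normal cones of the edges of the Newton polytope of $f$. A maximal cell therefore projects onto a polyhedron of dimension $d-1$ in $\delta^\perp$, where $\delta$ is the direction of one of these edges. Label the cell by $\delta$. Its rational points with $\delta$-generic projection are dense in it, so every point of the cell has type $\delta$. Every edge direction of $f$ occurs as a label, since an open subset of $\delta^\perp$ is not covered by finitely many other hyperplanes.

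If some factor $f$ has two edge directions, then by Lemma~\ref{lem:tropical}(ii) two maximal cells with different labels $\delta_1,\delta_2$ share a face of dimension $d-2$. All points of this face have both types. Its projection has dimension $d-2$, so it spans $\delta_1^\perp\cap\delta_2^\perp$.

Otherwise every irreducible factor has a segment as its Newton polytope, and is a unit times $u^\delta-c$ with $c\in\Qb^\times$. Choose factors $f_j=u^{\delta_j}-c_j$, $j=1,2$, with $\delta_1\ne\delta_2$. Since $\Qb^\times$ is divisible, some $\chi\in\Hom(\Gamma,\Qb^\times)$ satisfies $\chi(\delta_j)=c_j$ for both $j$. For rational $\varphi\in\delta_1^\perp\cap\delta_2^\perp$, the point $z(\gamma)=\chi(\gamma)s^{\varphi(\gamma)}$ is a zero of both factors. So $(\varphi,w_z)$ lies in $\trop(Y_{f_1})\cap\trop(Y_{f_2})$ and has both types.

In either case every functional in $\delta_1^\perp\cap\delta_2^\perp$ is $\G$-invariant. Equivalently,
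\[
 \sigma\theta-\theta\in\Q\delta_1+\Q\delta_2\qquad(\theta\in\Phi,\ \sigma\in\G).
\]
The mean of the conjugates of $\theta$ is rational, so $\theta\in\Q+\Q\delta_1+\Q\delta_2$. Proposition~\ref{prop:edge} now shows that $\Phi$ is exceptional.
\end{proof}

For regular graphs the largest eigenvalue gives a further restriction.

\begin{proposition}\label{prop:regular}
Let $\rho$ be the greatest or the least element of $\Phi$. If $\rho$ is rational and $\y_\rho$ has no zero coordinate, then there is exactly one edge direction, and it is an integer.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:edge}, the edge directions $\delta_1,\ldots,\delta_r$ are multiples of square roots of distinct squarefree integers. They are therefore linearly independent, and we use them as coordinate axes in the affine hull of $P$. For signs $\varepsilon_j\in\{1,-1\}$, take a vertex of $P$ maximizing the corresponding signed sum of coordinates. Each edge leaves this vertex in one of the directions $-\varepsilon_j\delta_j$. Since $P$ lies in the cone spanned at the vertex by these edges, the vertex maximizes all the signed coordinates at once. Thus $P$ contains every corner of its bounding box, and it equals that box. In particular, every functional in $\delta_j^\perp$ has more than one minimum point on $P$.

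Suppose some $\delta_j$ is irrational. Let $m(\gamma)$ be the mean of the conjugates of $\gamma\in\Gamma$, so that $m(\delta_j)=0$. Put $\varphi=-m$ if $\rho$ is greatest and $\varphi=m$ if $\rho$ is least. The conjugates of any $\theta\in\Phi\setminus\{\rho\}$ lie in $\Phi\setminus\{\rho\}$, so $\rho$ is the unique minimum point of $\varphi$ on $\Phi$. By~\eqref{eq:kapranov}, $\varphi=\varphi_z$ for some $z\in V$. As $\y_\rho$ has no zero coordinate, $w_z(b)=\varphi(\rho)$ for every $b\in B$. Lemma~\ref{lem:values} then makes $\varphi$ constant on $\Phi$, which is impossible because $|\Phi|\geq2$.
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}
We extend the definition of admissibility to the general setting. For a $\Delta$-class $C\subseteq\Phi$ with least element $\theta_C$, put
\[
 \xi_C(\lambda)=\sum_{\theta\in C}\lambda^{(\theta-\theta_C)/\sqrt\Delta}\y_\theta .
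\]
A number $\lambda$ of modulus one is \emph{$\Delta$-admissible} if the vectors $\xi_C(\lambda)$ have pairwise disjoint supports and $\sum_C|\xi_C(\lambda)_b|^2=q_b$ for every $b$. Grouping the spectral decomposition by classes gives
\begin{equation}\label{eq:group}
 U(t)\psi=\sum_Ce^{-\ii t\theta_C}\,\xi_C\bigl(e^{-\ii t\sqrt\Delta}\bigr).
\end{equation}

\begin{lemma}\label{lem:admissible}
If $e^{-\ii t\sqrt\Delta}$ is $\Delta$-admissible, then $t\in\M$. For each $\Delta$, the $\Delta$-admissible numbers are algebraic and finite in number.
\end{lemma}
\begin{proof}
The first assertion follows from~\eqref{eq:group}. After substituting $\lambda^{-1}$ for $\overline\lambda$, admissibility is a system of Laurent polynomial equations over $\Qb$. If all of them held identically, the first assertion would give $\M=\R$.
\end{proof}

Consider the following two hypotheses.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
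\item The set $\Phi$ is not exceptional.
\item The greatest or least element $\rho$ of $\Phi$ is rational, and $\y_\rho$ has no zero coordinate.
\end{enumerate}

\begin{lemma}\label{lem:segment}
Suppose that $g$ is not a unit and that \textup{(A)} or \textup{(B)} holds. There is a positive squarefree integer $\Delta$ such that $e^{-\ii t\sqrt\Delta}$ is $\Delta$-admissible whenever $g(z_t)=0$. The set $\Phi-\Phi$ contains a nonzero integer multiple of $\sqrt\Delta$, and $\Delta=1$ under \textup{(B)}.
\end{lemma}
\begin{proof}
Propositions~\ref{prop:edge}--\ref{prop:regular} show that $P$ is a segment, whose direction $\delta$ is an integer multiple of some $\sqrt\Delta$. They also give the last sentence of the lemma. Up to a unit, $g$ is a polynomial in $u^\delta$.

The group $\Gamma/\Z\delta$ is free because $\delta$ is primitive. Two elements of $\Phi$ have the same image in it exactly when their difference lies in $\Q\sqrt\Delta$. That difference is an algebraic integer, so this happens exactly when they belong to the same $\Delta$-class.

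Suppose $g(z_t)=0$ and put $\lambda=e^{-\ii t\sqrt\Delta}$. For every $\chi\in\Hom(\Gamma/\Z\delta,\CC^\times)$ we have $g(z_t\chi)=0$ and
\[
 x_b(z_t\chi)=\sum_Ce^{-\ii t\theta_C}\xi_C(\lambda)_b\,\chi(\theta_C).
\]
Regard the right side as a Laurent polynomial in $\chi$, in which different classes give different monomials. By~\eqref{eq:onV}, it is zero for $b\notin B$ and a unit for $b\in B$. A unit has exactly one term. Hence at most one class contributes to each coordinate. Taking $\chi=1$ gives $\sum_C|\xi_C(\lambda)_b|^2=|x_b(z_t)|^2=q_b$.
\end{proof}

\begin{theorem}\label{thm:general}
In the setting of Section~\ref{sec:prelim}, the set $\M$ contains a nonzero time if and only if $\dim\Sigma=d-1$. Suppose it does, and that \textup{(A)} or \textup{(B)} holds. Then, for the integer $\Delta$ of Lemma~\ref{lem:segment},
\[
 \M\setminus\{0\}=\bigl\{t\ne0:e^{-\ii t\sqrt\Delta}\text{ is $\Delta$-admissible}\bigr\}.
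\]
\end{theorem}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:recurrence} and~\ref{lem:factor}. Every nonzero $t\in\M$ satisfies $g(z_t)=0$ by Lemma~\ref{lem:factor}. In particular, $g$ is not a unit. Lemmas~\ref{lem:segment} and~\ref{lem:admissible} give the two inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the global case with every $q_b=1/n$. Then $0\notin\M$, and the two definitions of admissibility agree. The map $z\mapsto\sum_\theta z(\theta)E_\theta$ is an isomorphism from $\TT$ onto the closure of $\{U(t)\}$, and it takes $\Sigma$ onto the flat matrices in that closure. If $X$ is undirected and regular, its greatest eigenvalue is its degree, and every entry of the corresponding projection is $1/n$. Thus (B) holds. All assertions now follow from Theorem~\ref{thm:general} and Lemmas~\ref{lem:admissible} and~\ref{lem:segment}.
\end{proof}

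Hypothesis (B) also holds in the local case for a connected regular undirected graph. It holds in both cases for the Laplacian of any connected undirected graph, with $\rho=0$. So $e^{\ii t}$ is algebraic at every time of local uniform mixing for a Laplacian walk on at least two vertices.

\section{Consequences of the classification}\label{sec:consequences}
In this section $H$ is the Hermitian adjacency matrix of a connected mixed graph with $n\geq2$ vertices and maximum degree at most $k$, and we are in the local or the global case. We bound the field generated by $\Phi$ and then use the bound for both finiteness and recognition.

\subsection{The field of the eigenvalues}
\begin{lemma}\label{lem:small}
Suppose $\Phi$ satisfies~\eqref{eq:exceptional}. Let $\Gamma'$ be the lattice whose basis consists of the distinct numbers among $\frac12$, $\frac12\sqrt{\Delta_1}$ and $\frac12\sqrt{\Delta_2}$. Then $\Phi\subset\Gamma'$, and the coordinates of its elements have absolute value at most $2k$. In particular, $|\Phi|\leq(4k+1)^3$.
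\end{lemma}
\begin{proof}
Write $\theta\in\Phi$ as a rational number plus rational multiples of at most two irrational square roots. The signs of these square roots can be changed independently by conjugation. Twice any one of the terms is therefore the sum or difference of $\theta$ and a conjugate of $\theta$. It is an algebraic integer of absolute value at most $2k$. An algebraic integer in $\Q\sqrt\Delta$ lies in $\Z\sqrt\Delta$ when $\Delta$ is squarefree, and the result follows.
\end{proof}

\begin{proposition}\label{prop:field}
If $\Phi$ is exceptional, or if a $\Delta$-admissible number exists for some $\Delta$, then $[\Q(\Phi):\Q]\leq6k$.
\end{proposition}
\begin{proof}
An exceptional set generates a field of degree at most four. Let $\lambda$ be $\Delta$-admissible. If there is only one $\Delta$-class, then $\Phi\subset\Q(\sqrt\Delta)$, because the sum of its elements is rational. Assume that there are at least two classes.

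Let $\sigma\in\G$ fix $\sqrt\Delta$. It fixes all differences within a class. Hence it permutes the classes, preserves the order of the elements in each, and satisfies
\begin{equation}\label{eq:classconjugate}
 \sigma\bigl(\xi_C(\lambda)\bigr)=\xi_{\sigma C}(\sigma\lambda).
\end{equation}
The vector $\xi_C(\lambda)$ is nonzero, since the $\y_\theta$ are orthogonal. If $\sigma\lambda=\lambda$, then $\xi_C(\lambda)$ and $\xi_{\sigma C}(\lambda)$ have the same nonempty support. Admissibility forces $\sigma C=C$, so $\sigma$ fixes $C$ pointwise. Therefore
\begin{equation}\label{eq:generated}
 \Phi\subset\Q(\ii,\sqrt\Delta,\lambda).
\end{equation}

Some eigenvalue support $\Phi_a$ meets two classes. In the local case this is true of the source. In the global case, adjacent vertices $a,b$ have intersecting eigenvalue supports, since $0\ne H_{a,b}=\sum_\theta\theta(E_\theta)_{a,b}$. If each support lay in one class, connectivity would leave only one class.

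Let $C\ne C'$ meet $\Phi_a$. Multiply the coordinates of $\xi_C$ and $\xi_{C'}$ at $a$, or at $(a,a)$ in the global case. Their coefficients are the numbers $(E_\theta)_{a,a}$, so the product is a nonzero polynomial, of degree at most $4k/\sqrt\Delta$. By~\eqref{eq:classconjugate}, the vectors $\xi_C(\sigma\lambda)$ and $\xi_{C'}(\sigma\lambda)$ have disjoint supports. Thus every conjugate of $\lambda$ over $\Q(\ii,\sqrt\Delta)$ is a root of this product. The field in~\eqref{eq:generated} consequently has degree over $\Q(\ii)$ at most $4k$ if $\Delta=1$, and at most $8k/\sqrt\Delta<6k$ otherwise. Finally, $[\Q(\Phi):\Q]=[\Q(\ii,\Phi):\Q(\ii)]$ by Lemma~\ref{lem:galois}.
\end{proof}

By Theorem~\ref{thm:general}, the proposition applies whenever $\M$ contains a nonzero time. For regular graphs, the same argument gives an obstruction that involves only the eigenvalues.

\begin{corollary}\label{cor:translates}
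Suppose a regular undirected graph has uniform mixing. If $\theta$ is an eigenvalue of algebraic degree $r$, then at least $r$ distinct eigenvalues lie in $\theta+\Z$.
\end{corollary}
\begin{proof}
Let $\lambda$ be $1$-admissible and let $C$ be the class of $\theta$. Distinct conjugates of $\theta$ have equal trace, so they lie in distinct classes. By~\eqref{eq:classconjugate}, $\xi_C(\sigma\lambda)$ has the same support as $\xi_{\sigma^{-1}C}(\lambda)$. Varying $\sigma\in\G$ gives $r$ nonzero matrices with disjoint supports in the span of $\{E_\eta:\eta\in C\}$. Hence $|C|\geq r$.
\end{proof}

\subsection{Graphs of bounded degree}
\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Use the local case with $q_b=|U(t)_{b,a}|^2$. By Theorem~\ref{thm:general}, either $\Phi_a$ is exceptional or an admissible number exists. For a regular undirected graph the second alternative always holds.

The degree bound in~(i) is Proposition~\ref{prop:field}. There are only finitely many algebraic integers of degree at most $6k$ with all conjugates in $[-k,k]$, so $|\Phi_a|$ is bounded in terms of $k$. Suppose $X$ is undirected and has a vertex at distance $D$ from $a$. For $j\leq D$, the vector $H^j\e_a$ is positive at distance $j$ from $a$ and zero beyond it. These $D+1$ vectors are independent and lie in the span of the $\y_\theta$, so $D<|\Phi_a|$. The order of $X$ is therefore bounded in terms of $k$.

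For~(ii), note that at most $k^R$ vertices have distance less than $R$ from $a$. The vector $U(t)\e_a$ has no zero coordinate, and by~\eqref{eq:lagrange} it is obtained from $\e_a$ by applying a polynomial in $H$ of degree less than $|\Phi_a|$. Thus $n\leq k^{|\Phi_a|}$. If $\Phi_a$ is exceptional, Lemma~\ref{lem:small} gives $n\leq k^{(4k+1)^3}$.

If an admissible number exists, Lemma~\ref{lem:admissible} gives a time $t_0\in\M$ with $|t_0|\leq\pi$. Put $R=10k$. The spectral theorem and Taylor's formula give
\[
 \Bigl\|U(t_0)\e_a-\sum_{j<R}\frac{(-\ii t_0H)^j}{j!}\e_a\Bigr\|
 \leq\frac{(\pi k)^R}{R!}\leq\Bigl(\frac{e\pi}{10}\Bigr)^{10k}<\frac12 .
\]
The sum vanishes at all vertices of distance at least $R$ from $a$, so those vertices have total probability less than $1/4$. The distribution is uniform, and hence $n\leq2k^{10k}\leq k^{(4k+1)^3}$.
\end{proof}

\subsection{Recognition in polynomial time}
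We use two known algorithms. First, given a polynomial over $\Q$ and an integer $D$, one can either construct its splitting field and its roots, or find that this field has degree greater than $D$. The time is polynomial in $D$ and the input length: one adjoins roots one at a time, factoring at each stage; see~\cite{Landau} and~\cite[Section~3]{Lenstra}. Second, for a fixed number of variables, cylindrical algebraic decomposition runs in time polynomial in the number, degrees and coefficient lengths of the given integer polynomials~\cite{Collins},~\cite[Chapter~11]{BPR}. It decides whether a semialgebraic set is empty and computes its dimension. Coefficients in a real number field are handled by one extra variable, constrained by the minimal polynomial of a primitive element and an isolating interval.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
A disconnected graph has neither kind of mixing, and the case $n=1$ is trivial. Otherwise let $k<n$ be the maximum degree, and take the global or local case with every $q_b=1/n$.

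Compute the minimal polynomial of $H$ on $\psi$ and run the splitting field algorithm with $D=6k$. If the degree exceeds $6k$, there is no mixing, by Theorem~\ref{thm:general} and Proposition~\ref{prop:field}. Otherwise we have the field $L=\Q(\Phi)$, with a description of polynomial length. Fix a real embedding of $L$ and compute the vectors $\y_\theta$ over $L(\ii)$ from~\eqref{eq:lagrange}. Each is a product of fewer than $n$ factors applied to $\psi$, so its description also has polynomial length.

For each pair $\theta>\eta$ in $\Phi$, test whether $(\theta-\eta)^2$ is an integer. Let $\mathcal D$ be the set of squarefree parts of the integers found; these integers are at most $4k^2$. For each pair $\Delta_1\ne\Delta_2$ in $\mathcal D$, test~\eqref{eq:exceptional} by linear algebra over $\Q$. This decides whether $\Phi$ is exceptional.

Suppose it is not. By Theorem~\ref{thm:general} and Lemmas~\ref{lem:admissible} and~\ref{lem:segment}, mixing occurs exactly when a $\Delta$-admissible number exists for some $\Delta\in\mathcal D$. For each $\Delta$, this asks for a solution of
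\[
 |\lambda|^2=1,\qquad
 \xi_C(\lambda)_b\,\xi_{C'}(\lambda)_b=0\quad(C\ne C'),\qquad
 \sum_C|\xi_C(\lambda)_b|^2=\frac1n ,
\]
with $b$ running over all coordinates. These are polynomially many equations of degree $O(k)$ over $L$ in the two real unknowns $\operatorname{Re}\lambda$ and $\operatorname{Im}\lambda$.

Suppose instead that $\Phi$ is exceptional, and take $\Gamma'$ from Lemma~\ref{lem:small}. Restriction is a surjective homomorphism of tori $\Hom(\Gamma',S^1)\to\TT$, so $\Sigma$ and its preimage have the same codimension. The preimage is defined over $L$ by polynomially many equations of degree $O(k)$ in at most six real unknowns. By Theorem~\ref{thm:general}, mixing occurs exactly when its codimension in $\Hom(\Gamma',S^1)$ is one.

In both cases, cylindrical algebraic decomposition in at most seven variables completes the test.
\end{proof}

The same algorithm decides whether a prescribed rational distribution is attained from a given vertex at some nonzero time.

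\subsection{Statements independent of Schanuel's conjecture}\label{sec:unconditional}
Call a distribution \emph{recurrent} if the times at which it is attained form a relatively dense set. By Lemmas~\ref{lem:recurrence} and~\ref{lem:factor}, every algebraic distribution attained at a nonzero time is recurrent. If recurrence is assumed instead, no transcendence result is needed.

\begin{proposition}\label{prop:unconditional}
The following statements hold independently of Lemma~\ref{lem:schanuel}. The equivalences in Theorem~\ref{thm:main} are valid with \textup{(i)} replaced by recurrent uniform mixing. The algorithm of Theorem~\ref{thm:algorithm} decides recurrent uniform mixing and recurrent local uniform mixing. Theorem~\ref{thm:finite} is valid when the distribution at time $t$ is recurrent.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:recurrence}, recurrence is equivalent to $\dim\Sigma=d-1$, and it gives a time with $g(z_t)=0$. Under (A) or (B), Lemma~\ref{lem:segment} then gives an admissible number. Conversely, an admissible number gives recurrence by Lemma~\ref{lem:admissible}. These facts replace every use of Theorem~\ref{thm:general} in the proofs of the listed statements.
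\end{proof}

\section{Explicit examples}\label{sec:examples}
\subsection{One class and several classes}
The claw $K_{1,3}$ has eigenvalues $0$ and $\pm\sqrt3$, and it mixes uniformly at time $2\pi/(3\sqrt3)$~\cite{GZ}. Here $\Delta=3$, there is one class, and $e^{-2\pi\ii/3}$ is admissible. Thus $\Delta>1$ is needed for irregular graphs.

For each prime $p\geq5$, Cao and Ku~\cite{CK} construct undirected Cayley graphs that mix uniformly at time $2\pi/p^2$. Their eigenvalues are integer translates of the numbers $2\cos(2\pi j/p)$, and every $j$ occurs. In our notation $\Delta=1$, there are $(p+1)/2$ classes, and $\Q(\Phi)$ has degree $(p-1)/2$. Hence the bound in Proposition~\ref{prop:field} cannot be replaced by a constant. Their construction uses a flat matrix that stays flat when the phases of certain groups of eigenvalues are changed freely. By~\eqref{eq:group} and Theorem~\ref{thm:main}, every nonintegral regular undirected graph with uniform mixing has this property.

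\subsection{An exceptional matrix}
The second part of Theorem~\ref{thm:general} fails if both (A) and (B) are dropped. Let $\omega=e^{\pi\ii/4}$ and
\[
 M_1=\begin{pmatrix}0&1&0&0\\1&0&0&0\\0&0&0&-1\\0&0&-1&0\end{pmatrix},\qquad
 M_2=\begin{pmatrix}0&0&\overline\omega&0\\0&0&0&-\overline\omega\\\omega&0&0&0\\0&-\omega&0&0\end{pmatrix}.
\]
These are commuting Hermitian involutions. The matrix $H=M_1+\sqrt2M_2$ has entries in $\Z[\ii]$ and eigenvalues $\pm1\pm\sqrt2$. Take $\psi=(1,1,1,1)^{\mathsf T}$ and all $q_b=1$. Then
\[
 U(t)\psi=\bigl(\cos(\sqrt2t)I-\ii\sin(\sqrt2t)M_2\bigr)
 (e^{-\ii t},e^{-\ii t},e^{\ii t},e^{\ii t})^{\mathsf T}.
\]
The squared moduli of its coordinates are $1+h,\,1-h,\,1-h,\,1+h$, where
\[
 h=\sin(2\sqrt2t)\sin\Bigl(2t-\frac\pi4\Bigr).
\]
Consequently
\[
 \M=\frac{\pi}{2\sqrt2}\Z\ \cup\ \Bigl(\frac\pi8+\frac\pi2\Z\Bigr).
\]
The two progressions have incommensurable steps, so $e^{-\ii t\sqrt\Delta}$ takes infinitely many values on $\M$ for every $\Delta$. This matrix is weighted, and $\psi$ is not a vertex state.

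\section{Concluding remarks and open questions}\label{sec:discussion}
Theorems~\ref{thm:main} and~\ref{thm:algorithm} answer Question~\ref{prob:main} for all mixed graphs. Theorem~\ref{thm:general} also explains how uniform mixing differs from PST. Each class of eigenvalues needs its own nonempty set of vertices. A point mass leaves room for only one class, which is the periodicity underlying~\cite{GWhen,GL,Song}. A uniform distribution leaves room for several. We have not been able to settle the following points.

\begin{question}
Is there a mixed graph with uniform mixing that has no admissible number?
\end{question}

Its spectrum would be exceptional, and it could not be a regular undirected graph. The proof of Lemma~\ref{lem:segment} applies to each binomial factor of $g$ separately. So $g$ would need an irreducible factor with two edge directions.

\begin{question}
Is every $1$-admissible number of a regular undirected graph a root of unity?
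\end{question}

By Theorem~\ref{thm:main}, this is equivalent to Mullin's conjecture for regular graphs. Cao and Luo~\cite{CLroot} show that the answer is negative when signed integer weights are allowed.

\begin{question}
Is the order of a mixed graph with uniform mixing and maximum degree $k$ at most $c^k$, for an absolute constant $c$?
\end{question}

For regular undirected graphs of degree $k\geq2$, the largest order lies between $2^k$ and $2k^{10k}$.

\end{document}
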